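# THE CLASSIFICATION OF SEMISIMPLE FROBENIUS SUPERMANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin and Merkulov described, by means of Schlesinger equations, those tame semisimple Frobenius supermanifolds which have an Euler field and two flat odd identities. We classify all germs of semisimple Frobenius supermanifolds, dropping each of these assumptions and allowing odd constants. We also identify them with solutions of the associativity equations for an odd metric.

## 0. Introduction

A semisimple Frobenius supermanifold, as defined by Yu. Manin and S. Merkulov in [MM], has dimension $n|n$ and carries canonical coordinates $(u_i,\theta_i)$. Its main datum is a flat odd metric, determined by one odd function $\Psi$. The main result of [MM] (Theorems 5.4.3 and 5.6.1) relates such structures to strict special solutions of the supersymmetric Schlesinger equations. It requires an Euler field, the flatness of two odd identities $\varepsilon,\bar\varepsilon$, and tameness, that is, $u_i\ne u_j$.

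Here we solve the local classification problem without these assumptions. The results are the following.

a). The general germ depends on $n^2|n^2$ arbitrary functions of one variable (Theorem 3.3).

b). Germs with an Euler field are classified by explicit data of linear algebra at *every* point, tame or not (Theorem 4.2). At a general point they have $n^2+1|n^2$ free parameters.

c). At tame points they correspond to solutions of the Schlesinger equations on a space of rank $n|n$ with an odd metric, and they admit meromorphic continuation (Theorems 5.2 and 5.3).

d). The supermanifolds covered by the theorem of [MM] are exactly those with $\Psi=\sum\theta_i\,\partial\eta/\partial u_i$, where $\eta$ is the metric potential of an ordinary Frobenius manifold (Theorem 2.4). They account for $n(n-1)/2+1$ of the even parameters in b), and for none of the odd ones. In the absence of odd constants the assumption on $\bar\varepsilon$ is redundant.

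It is emphasized in [MM] that these objects are not Frobenius manifolds in the category of supermanifolds. Our starting point is that they become such, with an odd metric, when their Clifford multiplication is degenerated to the exterior one. Moreover, every odd Frobenius manifold with the maximal number of idempotents arises in this way (Theorem 2.1.1). This supplies a pencil of flat connections on the whole tangent sheaf, which exists without any condition on the identities.

We know of no work on this classification after [MM]. The even theory has developed considerably since Dubrovin's lectures [D]. The non-symmetric Darboux–Egoroff equations were related to flat $F$-manifolds in [AL] and [ABLR], and flat $F$-manifolds to Schlesinger equations in [KMS]. Non-tame points were treated in [CDG], [S] and, for flat $F$-manifolds, in [C]. When there are no odd constants and the even identity is flat, our Theorem 2.3 reduces b) and c) to the setting of these papers. They do not cover the odd parameters.

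Several tools are borrowed. The splitting argument in 2.1 follows [HM]. The dressing in §3 combines the formal Birkhoff factorization of [Mu] with the twisted loop group of [L] and [G]; for flat $F$-manifolds see [ABLR]. The uniqueness argument at non-tame points is modelled on [C].

In §1 we construct the pencil. In §2 we determine how $\Psi$ depends on the odd coordinates and locate the class studied in [MM]. The two classification theorems occupy §3 and §4, and §5 deals with Schlesinger equations.

## §1. The structure connection

**1.1. Notation.** Fix a finite-dimensional Grassmann algebra $\Lambda$ over $\mathbf C$, possibly $\Lambda=\mathbf C$. Its elements are called constants. All supermanifolds are holomorphic over $\Lambda$, brackets are supercommutators, and $|\cdot|$ denotes parity. We work locally, except in 5.3. In coordinates $(u_i,\theta_i)$, $1\le i\le n$, put
$$\partial_i=\partial/\partial u_i,\qquad \partial_i'=\partial/\partial\theta_i,\qquad D_i=\partial_i'+\theta_i\partial_i ,$$
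so that $[D_i,D_j]=2\delta_{ij}\partial_i$. The restriction of an object $f$ to $\theta=0$ is denoted $f^0$.

An odd metric is a non-degenerate odd pairing with
$$g(v,w)=(-1)^{|v||w|}g(w,v),\qquad g(fv,w)=(-1)^{|f|}fg(v,w).$$

In canonical coordinates, Definitions 4.3.3 and 4.5.1 of [MM] amount to the following.

**1.1.1. Definition.** *A semisimple Frobenius supermanifold is given by an odd function $\Psi$, taken up to an additive constant, such that the functions $\eta_i=D_i\Psi$ are invertible and the Egoroff metric*
$$g(D_i,D_j)=0,\qquad g(\partial_i,D_j)=\delta_{ij}\eta_i,\qquad g(\partial_i,\partial_j)=-\delta_{ij}\partial_i\Psi \tag{1.1}$$
*is flat.*

We call it *marked* if square roots $h_i=\sqrt{\eta_i}$ are chosen. There are $2^n$ markings. The rotation coefficients are defined by
$$D_ih_j=\gamma_{ij}h_i\quad(i\ne j),\qquad \gamma_{ii}=0. \tag{1.2}$$
They are odd, and $\gamma_{ij}=-\gamma_{ji}$.

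The three identities of [MM] are
$$e=\sum\partial_i,\qquad \varepsilon=\sum D_i,\qquad \bar\varepsilon=\sum\partial_i'.$$
Flatness of $e$ or $\bar\varepsilon$ refers to the Levi-Civita connection. Flatness of $\varepsilon$ means that $\varepsilon\Psi$ is constant ([MM], 4.9.1).

**1.2. The standard frame.** Define odd fields $X_i$ and even fields $Y_i$ by
$$D_i=h_iX_i,\qquad \partial_i=h_iY_i+(D_ih_i)X_i. \tag{1.3}$$
Since $\partial_i\Psi=2h_iD_ih_i$, we get (cf. [MM], 4.8.1)
$$g(X_i,X_j)=g(Y_i,Y_j)=0,\qquad g(Y_i,X_j)=\delta_{ij}. \tag{1.4}$$
Thus the tangent sheaf is identified with $\mathcal O\otimes W$, where $W=\mathbf C^{n|n}$ has the basis $X_i,Y_i$ and the metric (1.4). A vector field written as an operator on $\mathcal O\otimes W$ acts on the coefficients.

Let $P_i$ be the projector of $W$ onto $\langle X_i,Y_i\rangle$. Define odd operators $M_i:X_i\mapsto Y_i$ and $N_i:Y_i\mapsto X_i$, vanishing on the other basis vectors. Define an even operator $\sigma$ by $\sigma Y_i=Y_i$, $\sigma X_i=-X_i$. Then
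$$[M_i,N_j]=\delta_{ij}P_i,\qquad [\sigma,M_i]=2M_i,\qquad [\sigma,N_i]=-2N_i.$$

Adjoints are defined by $g(Av,w)=(-1)^{|A||v|}g(v,A^*w)$. The operators $P_i,N_i$ are symmetric, and $M_i,\sigma$ are skew. We write $A_{ij}=P_iAP_j$ and call $A$ *off-diagonal* if all $A_{ii}$ vanish. The general even symmetric off-diagonal operator is
$$\Gamma X_j=\sum_{i\ne j}(\beta_{ij}X_i-\gamma_{ij}Y_i),\qquad 
\Gamma Y_j=\sum_{i\ne j}(\beta_{ji}Y_i+\rho_{ij}X_i), \tag{1.5}$$
with $\beta_{ij}$ even, and $\gamma_{ij}=-\gamma_{ji}$, $\rho_{ij}=\rho_{ji}$ odd.

**1.3. The connection.** Let $\gamma$ be any skew-symmetric matrix of odd functions or formal series. Its *rotation operator* $\Gamma$ is (1.5) with
$$\beta_{ij}=D_i\gamma_{ij},\qquad \rho_{ij}=D_i\beta_{ji}.$$
Define a connection on $\mathcal O\otimes W$ by
$$\nabla_{D_i}=\nabla_i:=D_i+M_i+[N_i,\Gamma],\qquad \nabla_{\partial_i}=\nabla_i^2 .$$
Explicitly, for $j\ne i$,
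$$\nabla_iX_j=\gamma_{ij}X_i,\quad \nabla_iX_i=Y_i,\quad \nabla_iY_j=\beta_{ji}X_i,\quad \nabla_iY_i=-\Gamma X_i. \tag{1.6}$$

**1.3.1. Proposition.** *a). The connection $\nabla$ preserves $g$, and $\nabla_{\partial_i}=\partial_i+[P_i,\Gamma]$. In particular, $\nabla_e=e$.*

*b). It is flat iff*
$$D_k\gamma_{ij}=\gamma_{ki}\gamma_{kj}\quad(i,j,k\text{ distinct}),\qquad e\gamma_{ij}=0. \tag{1.7}$$

*c). In this case the operators $\nabla_i^z=\nabla_i+zN_i$ and $\nabla^z_{\partial_i}=\nabla_{\partial_i}+zP_i$ define a flat connection for every $z$, and*
$$\partial_k\Gamma_{ij}=\Gamma_{ik}\Gamma_{kj}\quad(i,j,k\text{ distinct}),\qquad e\Gamma=0. \tag{1.8}$$

*d). If $\gamma$ comes from a metric (1.1), flat or not, then $\nabla$ is its Levi-Civita connection.*

Parts b) and d) recover the flatness criterion of [MM], 4.5.3, whose proof is only sketched there.

**Proof.** a). The operator $M_i+[N_i,\Gamma]$ is skew, so $\nabla$ preserves $g$. By (1.6), the even skew operator $B=\nabla_i^2-\partial_i-[P_i,\Gamma]$ kills every basis vector except possibly $Y_i$. Skewness also gives $g(BY_i,Y_i)=0$. Hence $B=0$.

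b). Flatness means that the even skew $\mathcal O$-linear operators $F_{ij}=[\nabla_i,\nabla_j]$, $i\ne j$, vanish. From (1.6) we find $F_{ij}X_i=F_{ij}X_j=0$ and, for $k\ne i,j$,
$$F_{ij}X_k=(D_i\gamma_{jk}-\gamma_{ij}\gamma_{ik})X_j+(D_j\gamma_{ik}-\gamma_{ji}\gamma_{jk})X_i .$$
So the first equations in (1.7) say that all $F_{ij}$ kill all $X_k$. Assume this.

The Jacobi identity for $\nabla_i,\nabla_j,\nabla_k$, applied to $X_k$, gives $F_{ij}Y_k=0$ for $k\ne i,j$. By skewness, $F_{ij}$ now vanishes iff the coefficient of $X_i$ in $F_{ij}Y_j$ does. We have $\nabla_jY_j=-\sum_{k\ne j}\nabla_k^2X_j$, and $\nabla_i\nabla_k^2X_j=\nabla_k^2\nabla_iX_j$ for $k\neq j$. Therefore
$$F_{ij}Y_j=\nabla_j(\beta_{ji}X_i)-\sum_{k\ne j}\nabla_k^2(\gamma_{ij}X_i).$$
The coefficient of $X_i$ here is $-e\gamma_{ij}$.

c). Since $[\nabla_i,N_j]=\delta_{ij}P_i+N_i\Gamma N_j-N_j\Gamma N_i$, we have
$$[\nabla_i^z,\nabla_j^z]=[\nabla_i,\nabla_j]+2z\delta_{ij}P_i .$$
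This proves flatness. The first equation in (1.8) is the $(i,j)$ block of $[\nabla_{\partial_k},\nabla_{\partial_i}]=0$. The second follows from $e\gamma=0$.

d). We check that the torsion vanishes. By (1.3), $\nabla_iD_i=\partial_i$, and hence $\nabla_i\partial_i=\nabla_{\partial_i}D_i$. For $i\ne j$,
$$\nabla_iD_j=\gamma_{ij}(h_iX_j+h_jX_i)=-\nabla_jD_i .$$
The operator $F_{ij}$ kills $D_i$, $D_j$ and $\nabla_iD_j$. It follows that
$$\nabla_i\partial_j=-\nabla_j\nabla_iD_j=\nabla_{\partial_j}D_i,$$
$$\nabla_{\partial_i}\partial_j=-\nabla_i\nabla_j\nabla_iD_j=-\nabla_j\nabla_i\nabla_jD_i=\nabla_{\partial_j}\partial_i. \qquad\square$$

**1.4. Lamé vectors.** Fix a solution $\gamma$ of (1.7). A *Lamé vector* is an even section
$$v=\sum_j\bigl(h_jY_j+(D_jh_j)X_j\bigr),$$
where the $h_j$ satisfy (1.2) but need not be invertible. For a Frobenius supermanifold, $e$ is a Lamé vector, by (1.3). Since $e\gamma=0$, the sections $v^{(m)}=\nabla_e^mv$ are again Lamé vectors.

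**1.4.1. Lemma.** *a). An even section $v$ is a Lamé vector iff every $\nabla_iv$ lies in the span of the $X_j$. In this case*
$$\nabla_iv=N_iv^{(1)},\qquad \nabla_{\partial_i}v=P_iv^{(1)}. \tag{1.9}$$

*b). Marked semisimple Frobenius supermanifolds correspond bijectively to pairs $(\gamma,v)$, where $\gamma$ solves (1.7) and $v$ is a Lamé vector with invertible $h_j$.*

**Proof.** a). Write $v=\sum(h_jY_j+k_jX_j)$. The coefficient of $Y_i$ in $\nabla_iv$ is $D_ih_i-k_i$, and that of $Y_j$, $j\ne i$, is $D_ih_j-\gamma_{ij}h_i$. This gives the criterion.

For a Lamé vector, the coefficient of $X_j$, $j\ne i$, is
$$D_iD_jh_j-\beta_{ji}h_i=D_j(\gamma_{ji}h_i)-\beta_{ji}h_i=0,$$
and that of $X_i$ is
$$\partial_ih_i+\sum_{j\ne i}(\beta_{ji}h_j-k_j\gamma_{ij})=\partial_ih_i+\sum_{j\ne i}D_j(\gamma_{ji}h_j)=eh_i .$$
This is the first formula in (1.9). The second follows from it, because $[\nabla_i,N_i]=P_i$ and $N_i\nabla_iv^{(1)}=0$.

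b). Given $(\gamma,v)$, put $\eta_i=h_i^2$. For $i\ne j$ we have $D_i\eta_j=-D_j\eta_i$. Consequently $D_iD_j\eta_j=\partial_j\eta_i$ and $\partial_iD_j\eta_j=\partial_jD_i\eta_i$. Thus the 1-form with value $\eta_i$ on $D_i$ and $D_i\eta_i$ on $\partial_i$ is closed. Its primitive is $\Psi$, and the metric is flat by 1.3.1. $\square$

## §2. Odd Frobenius manifolds and the metric potential

**2.1. A supercommutative multiplication.** By an *odd Frobenius manifold* we mean a supermanifold with a flat odd metric $g$ and an even supercommutative associative multiplication $*$ with identity on the tangent sheaf. We require that $g(Z*Z',Z'')=g(Z,Z'*Z'')$ and that $\nabla_Z+zZ*$ be flat for all $z$. As in the even case, this is the geometric form of the associativity equations, the potential now being odd.

In [MM] the square of the $i$-th odd generator of the tangent algebra is the $i$-th idempotent. We replace it by zero:
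$$\partial_i*\partial_j=\delta_{ij}\partial_i,\qquad \partial_i*D_j=D_j*\partial_i=\delta_{ij}D_i,\qquad D_i*D_j=0 .$$
Then (1.1) reads
$$g(Z,Z')=-(-1)^{|Z|+|Z'|}(Z*Z')\Psi. \tag{2.1}$$

**2.1.1. Theorem.** *A semisimple Frobenius supermanifold with the multiplication $*$ is an odd Frobenius manifold. Conversely, an odd Frobenius manifold of dimension $n|n$ has this form near any point where its tangent algebra contains $n$ non-zero pairwise orthogonal idempotents.*

**Proof.** Multiplication by $D_i$ is $N_i$, and multiplication by $\partial_i$ is $P_i$. So the first statement follows from (2.1) and 1.3.1 c).

Conversely, lift the idempotents to local fields $e_i$ by Hensel's lemma. Every non-zero factor of the tangent algebra is non-degenerate for $g$, and so has rank $k|k$ with $k\ge1$. Hence $\mathcal T=\bigoplus\mathcal T_i$, where $\mathcal T_i=e_i*\mathcal T$ has rank $1|1$. Put $C_Z=Z*$ and $P_i=C_{e_i}$. The part of the flatness condition linear in $z$ is
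$$[\nabla_Z,C_{Z'}]-(-1)^{|Z||Z'|}[\nabla_{Z'},C_Z]=C_{[Z,Z']}. \tag{2.2}$$

Take $Z\in\mathcal T_i$ and $Z'\in\mathcal T_j$, allowing $i=j$, and multiply (2.2) on both sides by $P_k$ with $k\ne i,j$. We get $[\mathcal T_i,\mathcal T_j]\subset\mathcal T_i+\mathcal T_j$. By the Frobenius theorem, the supermanifold is a product of $n$ factors tangent to the $\mathcal T_i$.

Next take $Z\in\mathcal T_j$ with $j\ne i$, and $Z'=e_i$. Multiplying on both sides by $P_i$, we get $e_i*[Z,e_i]=0$. Thus $e_i$ comes from the $i$-th factor, and we can choose coordinates $(u_i,\theta_i)$ on that factor with $e_i=\partial_i$. Supercommutativity gives $D_i*D_i=0$, so the multiplication table is the required one.

Finally, put $Z'=e$ in (2.2) and apply both sides to $e$. This gives $\nabla_Ze=Z*\nabla_ee$. Therefore $g(\nabla_Ze,Z')$ is supersymmetric in $Z,Z'$, and the 1-form $Z\mapsto-(-1)^{|Z|}g(Z,e)$ is closed. Its primitive $\Psi$ satisfies (2.1), by the invariance of $g$. $\square$

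**2.2. Proposition.** *For a marked semisimple Frobenius supermanifold, $\partial_i\Psi^0=2h_i^0(D_ih_i)^0$ and*
$$\Psi=\Psi^0+\sum_{m=1}^n\ \sum_{i_1,\dots,i_m\ \mathrm{distinct}}
h^0_{i_1}\theta_{i_1}\gamma^0_{i_1i_2}\theta_{i_2}\cdots\gamma^0_{i_{m-1}i_m}\theta_{i_m}h^0_{i_m}. \tag{2.3}$$

**Proof.** The first formula is the restriction of $\partial_i\Psi=D_i(h_i^2)$. For the second, adjoin odd constants $\tau_i$. The even derivations $d_i=\tau_iD_i$ commute, and every function satisfies $f(u,\tau)=\bigl(\prod_i(1+d_i)f\bigr)^0$. For distinct indices, (1.2) and (1.7) give
$$d_i\Psi=h_i\tau_ih_i,\qquad d_k\gamma_{ij}=\gamma_{ik}\tau_k\gamma_{kj},\qquad d_kh_j=h_k\tau_k\gamma_{kj}=\gamma_{jk}\tau_kh_k .$$
Consider a word $h_{i_1}\tau_{i_1}\gamma_{i_1i_2}\cdots\tau_{i_m}h_{i_m}$ not containing the index $k$. By these formulas, $d_k$ takes it to the sum of the words obtained by inserting $k$ in all $m+1$ positions. Hence $d_{i_1}\cdots d_{i_m}\Psi$ is the sum of the words over all orderings of $\{i_1,\dots,i_m\}$. $\square$

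**2.3. Theorem.** *Let $H_i(u)$ be even invertible functions. Put $b_{ij}=\partial_iH_j/H_i$ for $i\ne j$, and $b_{ii}=0$. Then*
$$\Psi=\sum_i\theta_iH_i(u)^2 \tag{2.4}$$
*defines a semisimple Frobenius supermanifold iff*
$$\partial_kb_{ij}=b_{ik}b_{kj}\quad(i,j,k\text{ distinct}),\qquad eb_{ij}=0. \tag{2.5}$$
*Its identity $e$ is flat iff $eH_i=0$ for all $i$. If $\Lambda=\mathbf C$, every semisimple Frobenius supermanifold has the form (2.4).*

**Proof.** For (2.4) we have $h_j=H_j+\theta_j\sum_k\theta_kb_{jk}H_k$. Hence, for $i\neq j$,
$$D_ih_j=(\theta_ib_{ij}-\theta_jb_{ji})H_i+\theta_i\theta_j\sum_{k\ne i,j}\theta_k\,\partial_i(b_{jk}H_k).$$
In particular $\gamma^0=\rho^0=0$ and $\beta^0=b$. So (1.8) implies (2.5).

Conversely, under (2.5) the last formula gives
$$\gamma_{ij}=\theta_ib_{ij}-\theta_jb_{ji}+\theta_i\theta_j\sum_l\theta_lb_{il}b_{jl}.$$
Then $e\gamma=0$, and both $D_k\gamma_{ij}$ and $\gamma_{ki}\gamma_{kj}$ are equal to
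$$\theta_k\theta_ib_{ik}b_{kj}-\theta_k\theta_jb_{jk}b_{ki}+\theta_i\theta_jb_{ik}b_{jk}
+\theta_k\theta_i\theta_j\sum_l\theta_lb_{kl}(b_{ik}b_{jl}+b_{il}b_{jk}).$$

By (1.9), $e$ is flat iff all $eh_i$ vanish, that is, iff $e\Psi$ is constant. This means $eH_i=0$.

If $\Lambda=\mathbf C$, the odd functions $\Psi^0$ and $\gamma^0_{ij}$ vanish, and (2.3) becomes (2.4). $\square$

The equations (2.5), together with $eH_i=0$, describe a semisimple flat $F$-manifold with a choice of its associated metric $\sum H_i^2du_i^2$ ([ABLR], §1). Over $\mathbf C$, these are therefore the same objects as semisimple Frobenius supermanifolds with flat $e$.

**2.4. Theorem.** *A semisimple Frobenius supermanifold has flat $\varepsilon$ and $\bar\varepsilon$ iff*
$$\Psi=\sum_i\theta_i\partial_i\eta(u)+\mathrm{const},$$
*where $\sum_i\partial_i\eta\,du_i^2$ is the metric of an ordinary semisimple Frobenius manifold with flat identity, defined over the even part of $\Lambda$. Every such Frobenius manifold occurs. If $\Lambda=\mathbf C$, flatness of $\varepsilon$ implies that of $\bar\varepsilon$.*

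**Proof.** A vector field is flat iff it preserves $g$ and its dual 1-form is closed. In the basis $\partial_i,\partial_i'$, the non-zero coefficients of $g$ are $-\partial_i\Psi$ and $\partial_i'\Psi$. So $\bar\varepsilon$ preserves $g$ iff $\bar\varepsilon\Psi$ is constant. Its dual form takes the value $\partial_i'\Psi$ on $\partial_i$ and vanishes on $\partial_i'$. Thus $\bar\varepsilon$ is flat iff
$$\Psi=\Psi^0(u)+\sum_i\theta_i\partial_i\eta(u),\qquad e\eta=\mathrm{const}.$$
For such $\Psi$ we have $\varepsilon\Psi=e\eta+\sum\theta_i\partial_i\Psi^0$, which is constant iff $\Psi^0$ is. When $H_i^2=\partial_i\eta$, the equations (2.5) are the classical Darboux–Egoroff equations, and $e\eta=\mathrm{const}$ is the flatness of the classical identity ([MM], 1.8).

If $\Lambda=\mathbf C$, then (2.4) holds, and
$$\varepsilon\Psi=\sum_iH_i^2+\sum_{i,j}\theta_i\theta_j\partial_i(H_j^2).$$
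Constancy of this function already forces $H_i^2=\partial_i\eta$ with $e\eta$ constant. $\square$

**2.4.1. Example.** The last assertion fails in the presence of odd constants. Let $n=2$ and $t=u_1-u_2\ne0$. For an odd constant $\alpha\neq0$ and $p\ne-\frac12$, put
$$\Psi=(\theta_1-\theta_2)t^p+\alpha\,(t+\theta_1\theta_2)^{p+1/2}.$$
Then $e\Psi=\varepsilon\Psi=0$. Hence (1.7) holds, and $e$ and $\varepsilon$ are flat. Since $\Psi^0$ is not constant, $\bar\varepsilon$ is not flat.

## §3. The general germ

We consider germs at the point $u=a$, $\theta=0$, where $a\in\mathbf C^n$ is arbitrary. Put $t=u-a$.

**3.1. Dressing.** Let $\mathcal L$ be the algebra of formal series in $t,\theta$ with coefficients in $(\Lambda\otimes\mathrm{End}\,W)((z^{-1}))$. Write $\mathcal L=\mathcal L_+\oplus\mathcal L_-$, where the coefficients in $\mathcal L_+$ are polynomials in $z$ and those in $\mathcal L_-$ are $O(z^{-1})$. Put $A^\dagger(z)=A^*(-z)$ and
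$$K_i=M_i+zN_i,\qquad \psi=\Bigl(1-\sum\theta_iK_i\Bigr)\exp\Bigl(-z\sum t_iP_i\Bigr).$$
From $K_i^2=zP_i$ and $K_i^\dagger=-K_i$ we obtain
$$\psi\circ D_i\circ\psi^{-1}=D_i+K_i,\qquad \psi^\dagger\psi=1 .$$

**3.1.1. Lemma.** *Let $R_a=1+O(z^{-1})$ be even and independent of $t,\theta$, with $R_a^\dagger R_a=1$. There is a unique even $R=1+r_1z^{-1}+\cdots$ in $1+\mathcal L_-$, equal to $R_a$ at $t=\theta=0$, such that*
$$G:=R\psi R_a^{-1}\in\mathcal L_+ .$$
*The off-diagonal part $\Gamma$ of $-r_1$ is the rotation operator of a formal solution of (1.7).*

**Proof.** Put $R=SR_a$ and $\Phi=R_a\psi R_a^{-1}$. We must solve $S\Phi=G$, where all three series have constant term $1$ in $t,\theta$. In each degree $m\geq1$, this equation expresses the component of $G-S$ through components of lower degree. The splitting of $\mathcal L$ then determines the components of both $G$ and $S$.

Since $\Phi^\dagger=\Phi^{-1}$, the pair $((S^\dagger)^{-1},(G^\dagger)^{-1})$ is also a solution. Hence $R^\dagger R=1$, and $r_1$ is symmetric. Its diagonal blocks are therefore combinations of $P_i$ and $N_i$, and commute with all $P_j,N_j$.

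Now $G\circ D_i\circ G^{-1}=R\circ(D_i+K_i)\circ R^{-1}$ contains no negative powers of $z$. The same holds for its square $R\circ(\partial_i+zP_i)\circ R^{-1}$. Expanding in $z^{-1}$, we find
$$G\circ D_i\circ G^{-1}=D_i+K_i+[N_i,\Gamma],\qquad G\circ\partial_i\circ G^{-1}=\partial_i+zP_i+[P_i,\Gamma].$$
Put $z=0$. The resulting operators $\nabla_i$ have the form (1.6), anticommute for distinct indices, and satisfy $\nabla_i^2=\partial_i+[P_i,\Gamma]$. Applying the last identity to $X_j$ and $Y_j$, $j\ne i$, we get $\beta_{ij}=D_i\gamma_{ij}$ and $\rho_{ij}=D_i\beta_{ji}$. It remains to use 1.3.1 b). $\square$

**3.1.2. Lemma.** *A formal solution $\gamma$ of (1.7) is given by universal polynomials in $\theta$ and the entries of $\Gamma^0$. In particular, it is determined by $\Gamma^0$, and converges if $\Gamma^0$ does.*

**Proof.** For a set of indices $I$, let $D_I$ be the ordered product of the $D_k$, $k\in I$. The coefficients of $\gamma_{ij}$ as a polynomial in $\theta$ are $\pm(D_I\gamma_{ij})^0$. If $I\subset\{i,j\}$, then $D_I\gamma_{ij}$ is an entry of $\Gamma$, up to sign. Otherwise choose $k\in I\setminus\{i,j\}$, write $D_I\gamma_{ij}=\pm D_{I\setminus\{k\}}(\gamma_{ki}\gamma_{kj})$, and use induction on the size of $I$. $\square$

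**3.2. Proposition.** *Let $\gamma$ be a holomorphic germ solving (1.7). The map*
$$v\longmapsto (v_m)_{m\ge0},\qquad v_m=v^{(m)}(a,0),$$
*is a bijection from germs of Lamé vectors to sequences of even vectors of $\Lambda\otimes W$ satisfying $\|v_m\|\le C^{m+1}m!$ for some $C$.*

**Proof.** Since $\nabla_e=e$, the restriction of $v^0$ to the line $a+s(1,\dots,1)$ is $\sum v_ms^m/m!$. This gives the bound. By (1.9), any iterated $D$-derivative of $v$ is a linear expression in the $v^{(m)}$. This gives injectivity.

Let $G=\sum G_mz^m$ be the fundamental horizontal matrix of $\nabla^z$ equal to $1$ at $(a,0)$. It is entire in $z$, and $\nabla_iG_m=-N_iG_{m-1}$, where $G_{-1}=0$. Gronwall's inequality along rays gives $\|G^0\|\le\exp(C_1\|t\|(1+|z|))$. By horizontality, each $(D_IG)^0$ is obtained from $G^0$ by multiplication by a polynomial in $z$ with holomorphic matrix coefficients.

Thus, for every $\delta>0$, we have $\|G\|\le C_2\exp(\delta|z|)$ on some neighborhood of $a$. Cauchy's inequality on $|z|=m/\delta$ gives $\|G_m\|\le C_2(3\delta/m)^m$ for $m\geq1$. Hence, for a sequence with the stated bound, the series
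$$v=\sum_m(-1)^mG_mv_m$$
converges near $a$. Each $\nabla_iv$ lies in the image of $N_i$, so $v$ is a Lamé vector. On the line $a+s(1,\dots,1)$ we have $G^0=\exp(-zs)$. Therefore $v$ has the prescribed values $v_m$. $\square$

**3.3. Theorem.** *Fix $a\in\mathbf C^n$ and a vector $\ell\in\mathbf C^n$ with pairwise distinct coordinates. Associate to a marked germ of semisimple Frobenius supermanifold at $(a,0)$ the two functions*
$$\Gamma(s)=\Gamma^0(a+s\ell),\qquad v(s)=e^0\bigl(a+s(1,\dots,1)\bigr),$$
*written in the standard frame. This is a bijection onto the set of all pairs of holomorphic germs at $s=0$ such that:*

*a). $\Gamma(s)\in\Lambda\otimes\mathrm{End}\,W$ is even, symmetric and off-diagonal;*

*b). $v(s)\in\Lambda\otimes W$ is even, and its coefficients at $Y_1,\dots,Y_n$ are invertible.*

*Thus the general germ depends on $n^2$ even and $n^2$ odd arbitrary functions of one variable.*

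**Proof.** In view of 1.4.1 and 3.2, we must show that each $\Gamma(s)$ comes from exactly one holomorphic solution of (1.7).

**Step 1 (formal existence).** Put $A=\sum\ell_iP_i$. The equation
$$\partial_sR+(zA+[A,\Gamma(s)])R=zRA$$
has an even formal solution $R(s)=\sum_{k\geq0}r_k(s)z^{-k}$ with $r_0=1$. Indeed, it reads
$$[A,r_{k+1}]=-\partial_sr_k-[A,\Gamma(s)]r_k .$$
The diagonal part of this relation determines the diagonal blocks of $r_k$ from the other blocks by integration. The off-diagonal part then determines the off-diagonal blocks of $r_{k+1}$. In particular, the off-diagonal part of $r_1$ is $-\Gamma(s)$.

The series $B=R^\dagger R$ satisfies $\partial_sB=-z[A,B]$. By induction, its coefficients are block diagonal and independent of $s$. Also $B^\dagger=B$. Replacing $R$ by $RB^{-1/2}$, we may assume that $R^\dagger R=1$.

The series $G=R(s)\exp(-szA)R(0)^{-1}$ satisfies $\partial_sG=-(zA+[A,\Gamma(s)])G$ and $G(0)=1$. So its Taylor coefficients in $s$ are polynomials in $z$. Apply 3.1.1 with $R_a=R(0)$. The factorization is unique for series in $s$ as well, so the resulting $R$ restricts to $R(s)$ on $t=s\ell$, $\theta=0$. We obtain a formal solution of (1.7) with the given restriction.

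**Step 2 (uniqueness and convergence).** Choose linear coordinates $(s,y_1,\dots,y_{n-1})$ on the $t$-space with $\partial_s=\sum\ell_i\partial_i$. From (1.8),
$$(\ell_i-\ell_j)\partial_i\Gamma^0_{ij}=\partial_s\Gamma^0_{ij}-\sum_{k\ne i,j}(\ell_k-\ell_j)\Gamma^0_{ik}\Gamma^0_{kj}.$$
Together with (1.8), this expresses each $\partial\Gamma^0/\partial y_p$ as a polynomial in $\Gamma^0$ and $\partial_s\Gamma^0$. Apply the Cauchy–Kovalevskaya theorem successively in $y_1,\dots,y_{n-1}$. It shows that a formal solution is determined by its restriction to the $s$-axis, and converges if this restriction does. Lemma 3.1.2 completes the proof. $\square$

## §4. Germs with an Euler field

**4.1. The operator $V$.** By [MM], 4.7, in the presence of an Euler field we can normalize the canonical coordinates so that it equals
$$E=\sum_i\Bigl(u_i\partial_i+\frac12\theta_iD_i\Bigr).$$
These coordinates are unique up to numbering. The Euler condition $\mathrm{Lie}_Eg=cg$, where $c$ is an even constant, is equivalent to
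$$Eh_i=\Bigl(\frac c2-\frac34\Bigr)h_i. \tag{4.1}$$
It implies $E\gamma=-\frac12\gamma$. In terms of the rotation operator, the latter equation is equivalent to
$$E\Gamma=-L\Gamma,\qquad L:=1-\tfrac14\,\mathrm{ad}\,\sigma. \tag{4.2}$$
The eigenvalues of $L$ are $\frac12,1,\frac32$. Their positivity will allow us to include the non-tame points.

For a solution of (1.7) and (4.2), define the $\mathcal O$-linear operator
$$V=\nabla_E-\bigl(E-\tfrac14\sigma\bigr).$$
Both terms have commutator $-\frac12\nabla_i$ with $\nabla_i$. Hence $V$ is horizontal. Moreover,
$$V^0=\tfrac14\sigma+\Bigl[\sum u_iP_i,\Gamma^0\Bigr]. \tag{4.3}$$
Under (4.1) we have $\mathrm{Lie}_E=E-\frac14\sigma-\frac c2$ in the standard frame, so that $V(Z)=\nabla_ZE-\frac c2Z$.

Put $U=\sum a_iP_i$. Call $V_a\in\Lambda\otimes\mathrm{End}\,W$ *admissible at $a$* if it is even and skew, and
$$\bigl(V_a-\tfrac14\sigma\bigr)_{ij}=0\quad\text{whenever }a_i=a_j,$$
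including the case $i=j$. By (4.3), the value of $V$ at $(a,0)$ is admissible.

**4.2. Theorem.** *Let $a\in\mathbf C^n$ be arbitrary.*

*a). Marked germs of semisimple Frobenius supermanifolds at $(a,0)$ with Euler field $E$ correspond bijectively to triples $(c,V_a,(v_m)_{m\ge0})$. Here $c$ is an even constant, $V_a$ is admissible at $a$, and the $v_m\in\Lambda\otimes W$ are even vectors such that all $g(v_0,X_i)$ are invertible and*
$$Uv_{m+1}=\Bigl(V_a+\frac c2-1-m\Bigr)v_m\qquad(m\ge0). \tag{4.4}$$
*The operator $V_a$ and the vectors $v_m$ are the values of $V$ and $\nabla_e^me$ at $(a,0)$. No growth condition is needed.*

*b). If all $a_i\ne0$, the germs correspond to the triples $(c,V_a,v_0)$, with no equation relating them. If in addition $a$ is tame, these form an open subspace of $\mathbf C^{\,n^2+1|n^2}$.*

*c). For every $a$, the germs with flat $e$ correspond to the triples $(c,V_a,v_0)$ with $V_av_0=(1-\frac c2)v_0$.*

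**Proof.** We first show that each admissible $V_a$ comes from exactly one holomorphic solution of (1.7) and (4.2). Put $V'=V_a-\frac14\sigma$. It lies in the image of the semisimple operator $\mathrm{ad}\,U$.

**Step 1 (the initial series).** We claim that there is a unique $R_a=\sum_{k\geq0} r_kz^{-k}$, with $r_0=1$, satisfying
$$z\partial_zR_a+(zU+V_a)R_a=R_a\bigl(zU+\tfrac14\sigma\bigr). \tag{4.5}$$
The equation means that
$$[U,r_{k+1}]=\bigl(k-\tfrac14\,\mathrm{ad}\,\sigma\bigr)r_k-V'r_k .$$
Decompose $r_k=r_k'+r_k''$ along the image and the kernel of $\mathrm{ad}\,U$. For $k=0$ the equation is solvable and determines $r_1'$. For $k\ge1$, its component in the kernel is
$$\bigl(k-\tfrac14\,\mathrm{ad}\,\sigma\bigr)r_k''=(V'r_k')''.$$
This determines $r_k''$, since $k$ and $k\pm\frac12$ are non-zero. The other component then determines $r'_{k+1}$.

The solution is even. Applying $\dagger$ to (4.5), we see that $(R_a^\dagger)^{-1}$ also solves it. Hence $R_a^\dagger R_a=1$.

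**Step 2 (homogeneity).** Let $R$ and $G$ be given by 3.1.1. The derivation
$$\mathcal E=E-z\partial_z-\tfrac14\,\mathrm{ad}\,\sigma$$
preserves $\mathcal L_+$ and $\mathcal L_-$. It kills each $\theta_iK_i$, so $\mathcal E\psi=-z\psi U$. By (4.5), $\mathcal ER_a=(zU+V')R_a-zR_aU$. Differentiating $G=R\psi R_a^{-1}$, we get
$$(\mathcal ER)R^{-1}=(\mathcal EG)G^{-1}+G(zU+V')G^{-1}.$$
The left side lies in $\mathcal L_-$ and the right side in $\mathcal L_+$. Therefore $\mathcal ER=0$, and the coefficient of $z^{-1}$ gives (4.2). The case $k=0$ of Step 1 gives $[U,\Gamma(a,0)]=V'$. We have found a formal solution with the prescribed $V_a$.

**Step 3 (uniqueness and convergence).** Consider any such formal solution. Let $x$ be the collection of blocks $\Gamma^0_{ij}$ with $a_i\ne a_j$, and $y$ the collection of the remaining ones. The value $x(0)$ is determined by $V_a$. Put $\vartheta=\sum t_k\partial_k$. From (1.8) and (4.2),
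$$(u_i-u_j)\partial_i\Gamma^0_{ij}=-L\Gamma^0_{ij}-\sum_{k\ne i,j}(u_k-u_j)\Gamma^0_{ik}\Gamma^0_{kj},$$
$$\vartheta\Gamma^0_{ij}=(t_i-t_j)\partial_i\Gamma^0_{ij}+\sum_{k\ne i,j}(t_k-t_j)\Gamma^0_{ik}\Gamma^0_{kj}.$$
If $a_i\ne a_j$, we divide the first equation by $u_i-u_j$ and substitute it into the second. If $a_i=a_j$, the two equations give
$$(\vartheta+L)\Gamma^0_{ij}=-\sum_{k:\,a_k\ne a_i}(a_k-a_i)\Gamma^0_{ik}\Gamma^0_{kj}.$$
Thus
$$\vartheta x=F(t,x,y),\qquad(\vartheta+L)y=Q(x),$$
where $Q$ is quadratic, and $F$ is a polynomial in $x,y$ whose coefficients are holomorphic and vanish at $t=0$.

The first equation determines the component of $x$ of degree $m\ge1$ from the components of $x,y$ of lower degree. The second determines the component of $y$ of degree $m\ge0$ from the components of $x$ of degree at most $m$. This proves uniqueness.

Choose complex linear coordinates on the blocks in which $L$ is diagonal. The recursion divides only by numbers $\ge1$ in the first equation, and by numbers $\ge\frac12$ in the second. Let $F^+,Q^+$ be obtained by replacing all Taylor coefficients by their absolute values. By induction on the degree, $x$ and $y$ are majorized by $\hat x$ and $2Q^+(\hat x)$, where
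$$\hat x=|x(0)|+F^+\bigl(t,\hat x,2Q^+(\hat x)\bigr).$$
Since $F^+$ vanishes at $t=0$, the implicit function theorem shows that $\hat x$ converges. Hence $\Gamma^0$ converges, and so does $\gamma$, by 3.1.2.

**Step 4 (the identity).** It remains to find the Lamé vectors $v$ satisfying (4.1). Put
$$w=\bigl(E-\tfrac14\sigma+1-\tfrac c2\bigr)v .$$
Since $[E-\frac14\sigma,\nabla_i]=-\frac12\nabla_i$, the criterion 1.4.1 a) shows that $w$ is a Lamé vector. Its coefficient at $Y_i$ is $Eh_i-(\frac c2-\frac34)h_i$. So (4.1) means $w=0$. Using $[e,E]=e$, we find
$$w^{(m)}=\bigl(\nabla_E-V+m+1-\tfrac c2\bigr)v^{(m)}.$$
By (1.9), the value of this section at $(a,0)$ is the difference of the two sides of (4.4). Thus, by 3.2, (4.1) is equivalent to (4.4).

Every solution of (4.4) satisfies the bound of 3.2. Indeed, let $\Pi=\sum_{a_i=0}P_i$. Admissibility gives $\Pi V_a\Pi=\frac14\sigma\Pi$. Applying $\Pi$ to (4.4), we get
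$$\bigl(m+1-\tfrac c2-\tfrac14\sigma\bigr)\Pi v_m=\Pi V_a(1-\Pi)v_m .$$
Hence $\|\Pi v_m\|\le\|(1-\Pi)v_m\|$ for large $m$. Applying $1-\Pi$, we get $\|(1-\Pi)v_{m+1}\|\le C(m+1)\|v_m\|$. These two inequalities give the bound, and a) follows. They also show that finitely many of the $v_m$ determine the rest.

For b), note that $U$ is invertible, so $v_0$ is free and determines all $v_m$. At a tame point, $V_a$ has $n(n-1)|n(n-1)$ free entries, $v_0$ has $n|n$, and $c$ adds one even parameter.

For c), note that by (1.9) the identity is flat iff $\nabla_ee=0$. By 3.2, this means that $v_m=0$ for all $m\ge1$. $\square$

## §5. Schlesinger equations

**5.1. Special solutions.** Let now $a$ be tame. We write the Schlesinger equations as
$$dA_j=-\sum_{i\ne j}[A_i,A_j]\,d\log(u_i-u_j). \tag{5.1}$$
This is the system induced on $\theta=0$ by the supersymmetric equations (5.2), (5.3) of [MM]. By Proposition 2.2, nothing is lost by working on $\theta=0$.

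**5.1.1. Definition.** *A special initial condition consists of:*

*a). a free $\Lambda$-module $T$ of rank $n|n$ with an odd metric;*

*b). an even skew operator $V$ on $T$;*

*c). a complete system of mutually orthogonal even symmetric projectors $P_1,\dots,P_n$ of rank $1|1$, with $\mathrm{str}(VP_j)=\frac12$.*

*A strictly special solution is a holomorphic family of such data, with $T$ and $V$ constant, for which $A_j=-(V+\kappa)P_j(u)$ solves (5.1) for every $\kappa\in\mathbf C$.*

A *framing* at $a$ is a choice of bases $X_j,Y_j$ of the images of the $P_j(a)$ such that (1.4) holds and $P_jVP_j=\frac14\sigma P_j$.

Framings always exist. Take an odd $x$ and an even $y$ in the image of $P_j$ with $g(y,x)=1$. Replacing $y$ by $y+\frac12g(y,y)x$, we obtain (1.4). In this basis, an even skew operator with supertrace $\frac12$ has the form $\frac14\sigma+\alpha M_j$, with $\alpha$ odd. Conjugation by the isometry $1+2\alpha M_j$ removes the second term.

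An isometry commuting with $\sigma$ is diagonal on each block. So a framing is unique up to the changes $(X_j,Y_j)\mapsto(\mu_jX_j,\mu_j^{-1}Y_j)$, with $\mu_j$ even and invertible.

**5.2. Theorem.** *a). Every special initial condition at $a$ extends to a unique germ of strictly special solution.*

*b). Let all $a_i\ne0$. Marked germs of semisimple Frobenius supermanifolds with Euler field at $(a,0)$ correspond bijectively to isomorphism classes of the following data: a germ of strictly special solution framed at $a$, an even constant $c$, and an even vector $v_0\in T$ with all $g(v_0,X_j)$ invertible.*

*c). Germs with flat $e$ correspond to such data with $Vv_0=(1-\frac c2)v_0$. Here the condition $a_i\ne0$ is unnecessary.*

**Proof.** Start with a solution of (1.7) and (4.2), and let $T$ be the module of horizontal sections of $\nabla$. Restrict everything to $\theta=0$ and trivialize by $T$. Then $V$ is constant, while the $P_j$ become functions of $u$. By 1.3.1 a) and (4.3), we have $eP_j=0$ and, for $i\ne j$,
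$$\partial_iP_j=[[P_i,\Gamma^0],P_j]=\frac{P_iVP_j-P_jVP_i}{u_i-u_j}.$$
The right side does not change if $V$ is replaced by $V+\kappa$, for any even constant $\kappa$. Multiplying on the left by $-(V+\kappa)$, we obtain (5.1). By (4.3), the solution is strictly special, and the standard frame at $a$ is a framing.

A framed special initial condition is, up to isomorphism, the same as an operator admissible at $a$. By Steps 1–3 in the proof of 4.2, every such operator occurs in this construction. This proves existence in a). For uniqueness, choose $\kappa$ with $V+\kappa$ invertible. Then the $A_j$ determine the $P_j$, and a solution of (5.1) is determined by its initial value.

Statements b) and c) now follow from 4.2 b) and c). $\square$

**5.2.1. Reconstruction.** The inverse correspondence is explicit. By 1.3.1 a) and (4.3), the $T$-valued functions $x=X_i^0,\,Y_i^0$ satisfy
$$\partial_jx=\frac{P_jVx}{u_j-u_i}\quad(j\ne i),\qquad ex=0. \tag{5.2}$$
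By (1.9) and Step 4 above, the function $v=e^0$ satisfies
$$u_j\partial_jv=P_j\bigl(V+\tfrac c2-1\bigr)v,\qquad v(a)=v_0. \tag{5.3}$$
It is constant when $e$ is flat. Then
$$h_i^0=g(v,X^0_i),\qquad (D_ih_i)^0=-g(v,Y^0_i),\qquad \gamma^0_{ij}=\frac{g(VX^0_j,X^0_i)}{u_i-u_j}, \tag{5.4}$$
and $\Psi$ is given by Proposition 2.2. A change of framing replaces $\theta_j$ by $\mu_j^2\theta_j$ in $\Psi$.

For the supermanifolds of Theorem 2.4, the operator $\Gamma^0$ preserves the span of the $X_i$ and that of the $Y_i$. Our solution then splits into two classical ones. The summand of rank $0|n$ is the restriction to $\theta=0$ of the solution constructed in [MM], with $\kappa$ shifted by $\frac14$.

**5.3. Theorem.** *Let $B$ be the universal covering of $\{u\in\mathbf C^n:u_i\ne u_j\text{ for }i\neq j\}$. The rotation coefficients of a tame germ with Euler field extend meromorphically to $B\times\mathbf C^{0|n}$. If $e$ is flat, so does the metric. In general, the metric extends meromorphically over the universal covering of $\{u_i\ne u_j,\ u_i\ne0\}$.*

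**Proof.** We use Malgrange's theorem ([Mal]; see also [MM], 2.2–2.3). It associates to any initial value for (5.1) a holomorphic bundle on $B\times\mathbf P^1_\lambda$ with a flat connection, logarithmic along $\lambda=u_j$ and $\lambda=\infty$. There is a divisor $\Theta\subset B$, not containing the base point, outside which this bundle has a trivialization meromorphic along $\Theta\times\mathbf P^1$. In this trivialization the connection is
$$d+\sum_jA_j\,d\log(\lambda-u_j),$$
where the $A_j$ solve (5.1) with the given initial value. We apply this to $T$, regarded as a finite-dimensional complex vector space.

Choose $\kappa$ with $V+\kappa$ invertible. The residual connection on the divisor $\lambda=u_i$ is holomorphic and flat. Since $B$ is simply connected, its horizontal sections are global, and hence meromorphic in the above trivialization. In that trivialization the residual connection is
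$$d+\sum_{j\ne i}A_j\,d\log(u_i-u_j).$$
By (5.2), the functions $(V+\kappa)X_i^0$ and $(V+\kappa)Y_i^0$ are horizontal for it. Hence the standard frame is meromorphic on $B$. By (4.3), so are the entries of $\Gamma^0$, and by 3.1.2, so is $\gamma$.

If $e$ is flat, then $v$ is constant. By (5.4) and 2.2, the form $d\Psi$ is meromorphic, and therefore so is $g$.

In general, take $\kappa=1-\frac c2$ and restrict the connection to $\lambda=0$. Over the universal covering of $\{u_i\ne u_j,\ u_i\ne0\}$ it has a meromorphic basis of horizontal sections $y$. These satisfy $u_j\partial_jy=(V+\kappa)P_jy$. By (5.3) and the skewness of $V$, each $g(v,y)$ is constant. Thus $v$ is meromorphic on this covering, and we conclude as before. $\square$
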